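\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\bT{\mathbb T}
\newcommand\si{\mathsf i}
\newcommand\sq{\mathsf q}
\newcommand\stgr{\underline{\mathrm{gr}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\slope{slope}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Generalized Kauer moves classify skew Brauer graph algebras up to derived equivalence}
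\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soto showed that generalized Kauer moves of skew Brauer graphs describe tilting mutations, provided that $2$ and the multiplicities are invertible in the ground field. We remove this hypothesis and prove a converse. In any characteristic, two connected skew Brauer graphs having degenerate edges are related by generalized Kauer moves if and only if their algebras are derived equivalent, if and only if these are stably equivalent of Morita type. The complete invariants are the number of degenerate edges, the multiplicities and the perimeters of the faces. Exactly three of these algebras are derived equivalent to an ordinary Brauer graph algebra.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Mutation produces new tilting complexes from old ones \cite{AI}. Over a Brauer graph algebra, its effect on the endomorphism algebra can be read on the graph: mutating one indecomposable projective module slides the corresponding edge along its neighbours \cite{Kauer,Aihara}. Soto extended these Kauer moves to arbitrary sets of edges, first in multiplicity one \cite{Soto1}. She then treated arbitrary multiplicities and \emph{skew} Brauer graphs, in which some edges may be degenerate \cite{Soto2}. The algebras of such graphs were also introduced in \cite{GGV}. The proofs in \cite{Soto2} use skew group algebras, and require $2$ and all multiplicities to be invertible in the field. Our first result has no such restriction.

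\begin{thm*}[Theorem \ref{thm:mutation}]
Let $k$ be an algebraically closed field of any characteristic and let $\Gamma$ be a skew Brauer graph. The left mutation of $B_\Gamma$ at any set of edges is a tilting complex. Its endomorphism algebra is the algebra of the graph obtained by the generalized Kauer move of these edges.
\end{thm*}

It is natural to ask whether these moves account for all derived equivalence classes. For ordinary Brauer graph algebras the classes are known. Antipov found invariants and settled genus zero \cite{Antipov}, Antipov and Zvonareva proved closure under derived equivalence \cite{AZ2}, and Opper and Zvonareva completed the classification using $A_\infty$-categories \cite{OZ}. Recently Li, Chen, Liu and Xing showed that stable equivalence of Morita type gives the same classes \cite{LCLX}. Kauer moves do not suffice in that setting (see Example \ref{ex:sharp}). We know of no earlier classification in the presence of degenerate edges. Our main result gives one, and shows that in this case the moves do suffice.

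\begin{thm*}[Theorems \ref{thm:classification} and \ref{thm:ordinary}]
Let $k$ be an algebraically closed field of any characteristic. Let $\Gamma$ and $\Gamma'$ be connected skew Brauer graphs, each with at least one degenerate edge. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Up to isomorphism, $\Gamma'$ is obtained from $\Gamma$ by a sequence of generalized Kauer moves.
\item $B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent.
\item $B_\Gamma$ and $B_{\Gamma'}$ are stably equivalent of Morita type.
\item $\Gamma$ and $\Gamma'$ have the same number of degenerate edges, the same multiset of multiplicities and the same multiset of perimeters of faces.
\end{enumerate}
Moreover, $B_\Gamma$ is stably equivalent of Morita type to an ordinary Brauer graph algebra for exactly three graphs $\Gamma$, and is then isomorphic to one.
\end{thm*}

As in \cite{Soto2}, we disregard here the graph made of a single degenerate edge with multiplicity one, whose algebra is decomposable. Together with \cite{OZ}, the theorem gives the derived equivalence classification of all connected skew Brauer graph algebras. We do not treat mutation at only one of the two projective modules of a degenerate edge, nor the algebras outside the class that are derived equivalent to its members.

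For the first theorem, we write $B_\Gamma$ as the quotient of an infinite dimensional algebra by the radical of a trace form, so that the socle relations need not be checked by hand. This infinite dimensional algebra is a skew version of the graph orders of \cite{KR,Gnedin}, presented with special loops as in \cite{GP}. The implication $(4)\Rightarrow(1)$ is an induction in which a degenerate edge lets us move one end of an edge at a time. For $(3)\Rightarrow(4)$ we transfer gradings along the equivalence, following Rouquier \cite{Rouquier}. The rank of a maximal torus of $\Out^0$ was already used as an invariant in \cite{AZ2}. We recover the perimeters from the growth of degrees in graded projective resolutions, and the multiplicities from a graded Cartan determinant.

\medskip
\noindent\textbf{Organisation of the paper.} Section 1 defines the algebras in arbitrary characteristic. Section 2 proves the mutation theorem and determines the orbits of the moves. Section 3 computes the graded invariants. Section 4 deduces the classification.

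\section*{Notations and conventions}
\addcontentsline{toc}{section}{Notations and conventions}

The field $k$ is algebraically closed, of arbitrary characteristic. Modules are right modules unless stated otherwise. Paths are composed from right to left, and $\Hom_A(eA,e'A)=e'Ae$ acts by left multiplication. If $A=P'\oplus P''$, the \emph{left mutation} $\mu^+(A;P'')$ is the sum of $P''$ and of the cone of the minimal left $\mathrm{add}(P'')$-approximation of $P'$. We use the following published results.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The complex $\mu^+(A;P'')$ is silting \cite{AI}. If $A$ is symmetric it is tilting, because $\Hom(T,T[-i])$ is dual to $\Hom(T,T[i])$ for perfect $T$.
\item\label{R2} The endomorphism algebra of a tilting complex over $A$ is derived equivalent to $A$ \cite{Rickard1}. Derived equivalent self-injective algebras are stably equivalent of Morita type \cite{Rickard2}.
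\item\label{R3} Let an $A$-$A'$-bimodule $M$ induce a stable equivalence of Morita type between indecomposable non-simple self-injective algebras. There is an isomorphism of algebraic groups $\Out^0(A)\simeq\Out^0(A')$ such that, if $\alpha$ corresponds to $\beta$, then $A_\alpha\otimes_AM$ and $M\otimes_{A'}A'_\beta$ are stably isomorphic bimodules \cite[Section 4]{Rouquier}.
\item\label{R4} Two stably equivalent algebras, one of which is special biserial, have the same number of non-projective simple modules \cite{AZ1}.
\end{enumerate}

\section{Skew Brauer graph algebras}

In this section we give a presentation of skew Brauer graph algebras that makes sense in every characteristic.

\subsection{Skew Brauer graphs}

\begin{defn}[\cite{Soto2}]
A \emph{skew Brauer graph} $\Gamma=(H,\iota,\sigma,m)$ consists of a finite set $H$ of half-edges, an involution $\iota$ and a permutation $\sigma$ of $H$, and a map $m:H\to\Z_{>0}$ constant on $\sigma$-orbits.
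\end{defn}

The \emph{vertices}, \emph{edges} and \emph{faces} are the orbits of $\sigma$, of $\iota$ and of $\varphi:=\iota\sigma$ respectively. The edge of $h$ is denoted by $[h]$. Let $H_\times$ be the set of fixed points of $\iota$, and $H_\circ=H\setminus H_\times$. The edges contained in $H_\times$ are the degenerate edges, which we call \emph{legs}; the others are \emph{ordinary}. The graph is \emph{connected} if $\iota$ and $\sigma$ generate a transitive group.

A vertex $v$ has valency $n_v=|v|$ and multiplicity $m_v$, and we put $N_v=n_vm_v$. A face $f$ has \emph{perimeter} $p_f=|f|$. We write $V$, $F$, $E$ and $s$ for the numbers of vertices, faces, ordinary edges and legs. Thus
\[\sum_fp_f=|H|=2E+s.\]
Four small connected graphs will play a special role:
\begin{itemize}
\item $\Theta_1$ and $\Theta_2$ consist of one leg at a vertex of multiplicity $1$ and $2$ respectively;
\item $\Theta_3$ consists of one leg and one ordinary edge joining two vertices of multiplicity $1$;
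\item $\Theta_4$ consists of two legs at a vertex of multiplicity $1$.
\end{itemize}

\subsection{The algebras}

Consider the quiver whose vertices are the edges of $\Gamma$, with an arrow $\alpha_h:[h]\to[\sigma h]$ for each $h\in H$ and a loop $\epsilon_h$ at $[h]$ for each $h\in H_\times$. Let $\Lambda=\Lambda_\Gamma$ be its path algebra modulo
\[\alpha_{\varphi h}\alpha_h=0\quad(h\in H),\qquad \epsilon_h^2=\epsilon_h\quad(h\in H_\times).\]
For $h\in H_\circ$ we let $\epsilon_h$ be the trivial path $e_{[h]}$. For $h$ at the vertex $v$ and $j\ge1$, put
\[\pi(h,j)=\alpha_{\sigma^{j-1}h}\epsilon_{\sigma^{j-1}h}\cdots\alpha_{\sigma h}\epsilon_{\sigma h}\alpha_h,\qquad C_h=\pi(h,n_v)\epsilon_h .\]
The paths with no subword $\alpha_{\varphi h}\alpha_h$ or $\epsilon_h\epsilon_h$ form a basis of $\Lambda$. We call them \emph{words}. They are the trivial paths, the loops $\epsilon_h$, and the $\pi(h,j)$, possibly multiplied by a loop $\epsilon$ on either side.

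We need a second basis. A half-edge $h\in H_\circ$ has one \emph{end}, also denoted by $h$, and we put $e_h=e_{[h]}$. A half-edge $h\in H_\times$ has two ends $h_0,h_1$, and we put $e_{h_0}=\epsilon_h$ and $e_{h_1}=e_{[h]}-\epsilon_h$. The half-edge of an end $a$ is denoted by $\underline a$. The distinct idempotents $e_a$ form a family $(e_i)_{i\in Q_0}$ of cardinality
\[n=E+2s.\]
For ends $a,b$ with $\underline b=\sigma^j\underline a$ and $j\geq 1$, define the element of \emph{length} $j$
\[[b,j,a]=\pm\, e_b\,\pi(\underline a,j)\,e_a,\]
where the sign is $-$ exactly when $a$ has the form $h_1$. These elements form a basis of the ideal $J$ generated by the $\alpha_h$, and $\Lambda=J\oplus\bigoplus_ike_i$. The relations give
\begin{equation}\label{eq:product}
[c,j',b][b,j,a]=[c,j+j',a],\qquad [c,j',b'][b,j,a]=0\quad\text{if }b'\ne b.
\end{equation}

For a vertex $v$, let $L_v$ be the free $k[t]$-module on the ends at $v$. It is a left $\Lambda$-module: $[b,j,a]$ sends $a$ to $t^jb$ and kills the other ends, and $e_i$ projects onto the ends $a$ with $e_a=e_i$. Given scalars $\tau_v\in k^\times$, define
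\[\lambda^\tau(y)=\sum_v\tau_v\cdot\big(\text{coefficient of }t^{N_v}\text{ in }\tr(y\,|\,L_v)\big).\]
This linear form vanishes on commutators and on nilpotent elements. It sends $[a,N_v,a]$ to $\tau_v$ for each end $a$ at $v$, and kills all other elements of the second basis.

\begin{defn}
Let $I^\tau$ be the largest ideal of $\Lambda$ contained in $\ker\lambda^\tau$. We write $\lambda$ and $I$ when all $\tau_v$ equal $1$. The \emph{skew Brauer graph algebra} of $\Gamma$ is $B_\Gamma=\Lambda/I$.
\end{defn}

Multiplying one arrow at each vertex $v$ by an $m_v$-th root of $\tau_v$ shows that $\Lambda/I^\tau\simeq B_\Gamma$ for all $\tau$.

For an ordinary edge $e=\{h,\iota h\}$ with $h\in v$ and $\iota h\in w$, put $z_e=[h,N_v,h]-[\iota h,N_w,\iota h]$; the choice of $h$ only affects the sign. For a leg $e=\{h\}$ at $v$, put $z_e=[h_0,N_v,h_1]+[h_1,N_v,h_0]$. Let $z=\sum_ez_e$.

\begin{lem}\label{lem:basic}
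Let $B=B_\Gamma$.
\begin{enumerate}[label=(\arabic*)]
\item We have $I=z\Lambda=\Lambda z$ and $zJ=Jz$, and $z$ is not a zero divisor on either side.
\item The algebra $B$ is basic and symmetric, with radical the image of $J$. A basis consists of the $e_i$, of the $[b,j,a]$ with $j<N_v$ (where $a$ is at $v$), and of one element $\omega_i=[a,N_v,a]$ with $e_a=e_i$ for each $i\in Q_0$.
\item Let $d_v\in\Z^{Q_0}$ have as $i$-th entry the number of ends $a$ at $v$ with $e_a=e_i$. For $h\in H_\times$, let $b_h$ be the difference of the unit vectors of $e_{h_0}$ and $e_{h_1}$. The Cartan matrix of $B$ is
\[C=\sum_vm_v\,d_vd_v^{\mathsf T}+\sum_{h\in H_\times}b_hb_h^{\mathsf T}.\]
\item Suppose that $\Gamma$ is connected. The corank of $C$ is $E-V+s$, unless $s=0$ and $\Gamma$ is bipartite, in which case it is $E-V+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_0$ be spanned by the $ze_i$ and by the $[b,j,a]$ with $j>N_v$. By \eqref{eq:product}, this is an ideal contained in $\ker\lambda$, and $\Lambda/I_0$ has the basis described in (2). The form $\lambda(yy')$ pairs $e_i$ with $\omega_i$ and $[b,j,a]$ with $[a,N_v-j,b]$. It is therefore nondegenerate on $\Lambda/I_0$, so $I_0=I$ and (2) follows. Multiplication by $z$ on either side maps the basis of $J$ bijectively, up to signs, onto the set of $[b,j,a]$ with $j>N_v$. This gives (1).

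The first sum in (3) counts the $[b,j,a]$ with $1\le j\le N_v$. To obtain the basis of $B$, we replace those of length $N_v$ by the $e_i$ and $\omega_i$. This changes nothing at an ordinary edge. At a leg it replaces the block $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$, whence (3).

By positivity, the rank of $C$ is the rank of the $V+s$ vectors $d_v,b_h$. A relation $\sum x_vd_v+\sum y_hb_h=0$ over $\Q$ says that $x_v+x_w=0$ for each ordinary edge joining $v$ and $w$, and that $x_v=y_h=0$ for each leg $h$ at $v$. Now (4) follows from connectedness.
\end{proof}

\begin{rem}
The arrows used in \cite{Soto2} are our $[b,1,a]$, except that loops at ordinary leaves of multiplicity one, which lie in the socle, are omitted there. Relations (III) and (V) of that paper correspond to \eqref{eq:product}. Relations (I), (II) and (IV) correspond to $I^\tau$ with $\tau_v=2^{-m_v|v\cap H_\times|}$. So $B_\Gamma$ is Soto's algebra when $\mathrm{char}\,k\ne2$, and our definition only normalises these scalars to $1$. When $s=0$, it is the usual Brauer graph algebra.
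\end{rem}

\begin{ex}\label{ex:small}
The algebra of $\Theta_1$ is $k[x]/(x^2)\times k[x]/(x^2)$. Comparing bases and products shows that the algebras of $\Theta_2$, $\Theta_3$ and $\Theta_4$ are ordinary Brauer graph algebras. Their graphs are, respectively, the line with two edges and multiplicities $2,1,2$, the line with three edges and multiplicities $1$, and the cycle with four edges and multiplicities $1$.
\end{ex}

\section{Generalized Kauer moves}

In this section we prove that generalized Kauer moves describe mutations. We then determine their orbits on graphs with legs.

\subsection{Moves and faces}

Let $H'\subset H$ be stable under $\iota$, and let $H''=H\setminus H'$. For $g\in H''$, let $g^+$ and $g^-$ be the next and the previous element of $H''$ in the $\sigma$-orbit of $g$. The elements strictly between $g^-$ and $g$ form a possibly empty sequence $S(g)=(h_1,\dots,h_r)$ in $H'$.

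\begin{defn}
The \emph{generalized Kauer move} of $H'$ produces $\mu^+_{H'}(\Gamma)=(H,\iota,\sigma',m')$, where
\[\sigma':\ \iota g\mapsto h_1\mapsto\dots\mapsto h_r\mapsto(\iota g)^+\qquad\text{for }g\in H''\text{ and }S(g)=(h_1,\dots,h_r),\]
and $\sigma'=\sigma$ on the vertices contained in $H'$. Each vertex keeps its half-edges in $H''$ and its multiplicity.
\end{defn}

This is the composite of the moves of all maximal sectors, as defined in \cite{Soto1,Soto2}. It preserves connectedness, and it does not change the map $g\mapsto g^+$.

\begin{lem}\label{lem:faces}
Let $\theta$ be the permutation of $H$ equal to the identity on $H'$ and to $g\mapsto\iota(g^+)$ on $H''$. Then $\iota\sigma'=\theta\varphi\theta^{-1}$. In particular $f\mapsto\theta(f)$ is a bijection on faces preserving perimeters, and the move is undone by repeating it finitely many times.
\end{lem}

\begin{proof}
We compare $\iota\sigma'\theta$ and $\theta\varphi$ at $h$. If $h,\sigma h\in H'$, both give $\iota\sigma h$. If $\sigma h=g\in H''$, both give $\iota((\iota g)^+)$, whether or not $h\in H'$. If $h\in H''$ and $\sigma h\in H'$, both give $\iota\sigma h$. Finally, repeating the move $j$ times conjugates $\varphi$ by $\theta^j$.
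\end{proof}

\subsection{Compatibility with silting mutations}

\begin{thm}\label{thm:mutation}
Let $\Gamma$ be a skew Brauer graph, $B=B_\Gamma$, and $H'\subset H$ stable under $\iota$. Let $e_{H''}$ be the sum of the idempotents of the edges contained in $H''$. Then $\mu^+(B;e_{H''}B)$ is a tilting complex, and its endomorphism algebra is isomorphic to $B_{\mu^+_{H'}(\Gamma)}$.
\end{thm}

We first work over $\Lambda$. Write $P_{[h]}=e_{[h]}\Lambda$, and use primes for the objects attached to $\Gamma'=\mu^+_{H'}(\Gamma)$. For $g\in H''$, let $w_g:P_{[g]}\to P_{[g^+]}$ be $\pi(g,j)$, where $j\ge1$ is minimal with $\sigma^jg=g^+$. If $h$ belongs to $S(g)$, put $Y_h=P_{[g]}$ and let $u_h:P_{[h]}\to Y_h$ be $\pi(h,j)$, where $j\geq 1$ is minimal with $\sigma^jh=g$. If the vertex of $h$ is contained in $H'$, put $Y_h=0$ and $u_h=0$.

Let $T=\bigoplus_eT_e$, where $T_e=P_e$ in degree $0$ if $e\subset H''$. For $e=[h]\subset H'$, let $T_e$ be the complex in degrees $-1$ and $0$ with differential
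\[\partial=\begin{pmatrix}u_h\\u_{\iota h}\end{pmatrix}:P_e\to Y_h\oplus Y_{\iota h}\quad(h\in H_\circ),\qquad
\partial=\begin{pmatrix}u_h\epsilon_h\\u_h\end{pmatrix}:P_e\to Y_h\oplus Y_h\quad(h\in H_\times).\]

\begin{prop}\label{prop:morphism}
There is an algebra morphism $\Phi:\Lambda'\to\End_{K^b(\mathrm{proj}\,\Lambda)}(T)$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The images of the $e'_{[h]}$ and $\epsilon'_h$ are given by matrices with entries in $\bigoplus_ike_i$.
\item For $g\in H''$, we have $\Phi(C'_g)=C_g$ on $T_{[g]}=P_{[g]}$.
\item If the vertex of $h$ is contained in $H'$, then $\Phi(C'_h)$ is $C_h$ in degree $-1$ and zero in degree $0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $h\in H'$ we define maps $\si_h:Y_h\to T^0_{[h]}$ and $\sq_h:T_{[h]}^0\to Y_h$, and an idempotent endomorphism $R_h$ of $T^0_{[h]}$. If $h\in H_\circ$, they are the inclusion of the summand $Y_h$, the projection onto it, and the identity. If $h\in H_\times$, they are the inclusion of the first summand, the projection onto the second one, and $\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$. Since $u_{\iota h}\alpha_{\sigma^{-1}h}=0$, we have in both cases
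\begin{equation}\label{eq:rules}
\sq_h\partial=u_h,\quad
\partial\alpha_{\sigma^{-1}h}=\si_hu_h\epsilon_h\alpha_{\sigma^{-1}h},\quad
\partial\epsilon_h=R_h\partial,\quad
\sq_{\iota h}\si_h=0,\quad
\sq_hR_h\si_h=1.
\end{equation}
For $g\in H''$, put $\sq_g=\mathrm{id}_{P_{[g]}}$ and $\si_g=w_{g^-}$.

Let $\Phi(e'_{[h]})$ be the identity of $T_{[h]}$. Let $\Phi(\epsilon'_h)$ be the idempotent chain map $(\epsilon_h,R_h)$ if $h\in H'$, and $\epsilon_h$ if $h\in H''$. Let $\Phi(\alpha'_h):T_{[h]}\to T_{[\sigma'h]}$ have degree $0$ component $\si_{\sigma'h}\sq_h$. Its degree $-1$ component is $\alpha_h$ if $h,\sigma h\in H'$, and zero otherwise.

This is a chain map. Indeed, if $h,\sigma h\in H'$, then $u_h=u_{\sigma h}\epsilon_{\sigma h}\alpha_h$, so $\partial\alpha_h=\si_{\sigma h}\sq_h\partial$ by \eqref{eq:rules}. If $h\in H'$ and $\sigma h=g\in H''$, then $\si_{\sigma'h}\sq_h\partial=w_{\iota g}\alpha_h=0$. If $h\in H''$, there is nothing to check.

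We must show that $\Phi(\alpha'_{\iota l})\Phi(\alpha'_h)$ is null-homotopic, where $l=\sigma'h$. If $l\in H'$, its degree $0$ component contains the factor $\sq_{\iota l}\si_l=0$, and its degree $-1$ component is zero or $\alpha_{\varphi h}\alpha_h=0$. Now let $l=g\in H''$. The only component is
\[\si_{\sigma'\iota g}\,w_{g^-}\,\sq_h .\]
If $S(g)$ is empty, it contains the factor $w_{\iota g}w_{g^-}=0$. Otherwise $\sigma'\iota g=h_1$ is the first term of $S(g)$, and $w_{g^-}=u_{h_1}\epsilon_{h_1}\alpha_{g^-}$. By \eqref{eq:rules}, the component equals $\partial\eta$ with $\eta=\alpha_{g^-}\sq_h$. It remains to see that $\eta\partial=0$. This is trivial if $h\in H''$. If $h\in H'$, then $h$ is the last term of $S(\iota(g^-))$. Hence $\varphi h=g^-$ and $\eta\partial=\alpha_{g^-}\alpha_h=0$.

Thus $\Phi$ is well defined, and (1) and (3) are clear. By the last identity in \eqref{eq:rules}, $\Phi(w'_g)=w_g$ for $g\in H''$. As $C_g$ is a product of factors $w_{g'}\epsilon_{g'}$ with $g'\in H''$, and likewise for $C_g'$, we get (2).
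\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mutation}]
Put $\overline T=T\otimes_\Lambda B$ and $A=\End_{K^b(\mathrm{proj}\,B)}(\overline T)$. Every word from an edge in $H'$ to an edge in $H''$ factors through some $u_h$ or $u_h\epsilon_h$. So the differentials of the $\overline T_e$ are left $\mathrm{add}(e_{H''}B)$-approximations. Hence $\overline T$ is the sum of $\mu^+(B;e_{H''}B)$ and of an object of $\mathrm{add}(e_{H''}B)$. It is tilting by \ref{R1}.

\emph{Step 1: $\dim A=\dim B_{\Gamma'}$.} Let $D_v(P_e)$ be the number of ends of $e$ at $v$, and extend $D_v$ to complexes by taking alternating sums. Since $\overline T$ is tilting, $\dim A$ is the Euler form of $\overline T$ with itself. By Lemma \ref{lem:basic}(3), it equals $\sum_vm_vD_v(T)^2$. We compute $D_v(T)$ end by end. An end of $g\in H''$ contributes $1$ at the vertex of $g$. An end of $h\in S(g)$ contributes $1$ at the vertex of $\iota g$, as its contributions at the vertex of $g$ cancel. An end at a vertex contained in $H'$ contributes $-1$ there. So $D_v(T)$ is, up to sign, the number of ends at $v$ in $\Gamma'$. Applying Lemma \ref{lem:basic}(3) to $\Gamma'$ gives the claim.

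\emph{Step 2: comparison of traces.} For $x\in A$, put $\lambda_T(x)=\lambda(\tr x^0)-\lambda(\tr x^{-1})$, where $\tr$ is the sum of the diagonal entries. This is well defined on homotopy classes and vanishes on commutators. Let $\overline\Phi:\Lambda'\to A$ be induced by $\Phi$. Put $\tau_v=-1$ if $v\subset H'$ and $\tau_v=1$ otherwise. We claim that
\[\lambda_T\circ\overline\Phi=(\lambda')^\tau.\]

Modulo commutators, $\Lambda'$ is spanned by the $e'_{[h]}$, the $\epsilon'_h$, and the closed words $\pi'(h,j)$ and $\pi'(h,j)\epsilon'_h$. Such a closed word has square zero or is a power of $C'_h$. Moreover the powers of $C'_h$ and of $C'_{\sigma'h}$ agree modulo commutators. Both forms vanish on the $e'_{[h]}$ and $\epsilon'_h$ by Proposition \ref{prop:morphism}(1). They agree on the powers of the $C'_h$ by parts (2) and (3), since for $h\in v$ the value $\lambda(C_h^i)$ is $1$ if $i=m_v$ and $0$ otherwise. Finally let $y^2=0$. Then $\Phi(y)$ acts nilpotently on the cohomology of $T\otimes_\Lambda L_v\otimes_{k[t]}k(t)$. By the Hopf trace formula, its alternating trace on $T\otimes_\Lambda L_v$ is zero for every $v$. Hence $\lambda_T(\overline\Phi(y))=0$, and the claim follows.

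\emph{Step 3.} The ideal $\ker\overline\Phi$ is killed by $(\lambda')^\tau$, so it lies in $(I')^\tau$. Therefore
\[\dim A\ \ge\ \dim\Lambda'/\ker\overline\Phi\ \ge\ \dim\Lambda'/(I')^\tau\ =\ \dim B_{\Gamma'}.\]
By Step 1 these are equalities, so $A\simeq\Lambda'/(I')^\tau\simeq B_{\Gamma'}$. In particular $\overline T$ has no repeated indecomposable summand, so $\overline T\simeq\mu^+(B;e_{H''}B)$.
\end{proof}

\subsection{Orbits of the moves}

A graph is \emph{labelled} if its vertices and faces carry distinct labels. The moves act on labelled graphs, the labels of faces being transported by $\theta$. We write $\Gamma_1\sim\Gamma_2$ if two labelled graphs are related by moves and isomorphisms. By Lemma \ref{lem:faces}, this is an equivalence relation.

\begin{prop}\label{prop:orbits}
Let $\Gamma_1$ and $\Gamma_2$ be connected labelled skew Brauer graphs with the same number $s\ge1$ of legs. Assume that they have the same labels, with the same multiplicities and perimeters. Then $\Gamma_1\sim\Gamma_2$.
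\end{prop}

The proof deletes one edge at a time, much as one merges zeros when studying strata of differentials \cite{KZ}. Let $\Gamma\setminus e$ be obtained by removing the half-edges of $e$ from the cyclic orders. If $e\subset H'$, the definition of the move gives
\begin{equation}\label{eq:delete}
\mu^+_{H'}(\Gamma)\setminus e=\mu^+_{H'\setminus e}(\Gamma\setminus e),
\end{equation}
and the permutations $\theta$ on the two sides agree outside $e$. We use this in three situations, always for a connected graph $\Gamma$ with a leg and at least two edges.

\begin{enumerate}[label=(\alph*)]
\item \emph{The edge $e=\{a,\iota a\}$ separates two distinct faces.} Write their $\varphi$-cycles as $f_1=(a,g_1,\dots,g_{p-1})$ and $f_2=(\iota a,g_p,\dots,g_r)$. Here $r\ge1$, since $\Gamma$ is not a single loop. The graph $\Gamma\setminus e$ is connected and has the same vertices. Its faces are the merged face $(g_1,\dots,g_r)$ and the other faces of $\Gamma$. By Lemma \ref{lem:faces}, the move $\mu^+_e$ replaces each $g_i$ by $g_{i+1}$ (indices modulo $r$) in $f_1$ and $f_2$, and leaves the other faces unchanged. Its powers thus give all ways of inserting $e$ in the merged face with the prescribed perimeters of $f_1$ and $f_2$.
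\item \emph{$\Gamma$ has one face and $e$ is a leg.}
\item \emph{$\Gamma$ has one face and $e$ is an ordinary edge ending at a vertex of valency one}, whose label is prescribed.
\end{enumerate}
In (b) and (c), the graph $\Gamma\setminus e$ is connected with one face. The edge $e$ is attached in a corner, that is, between two consecutive half-edges of $\Gamma\setminus e$. The move $\mu_e^+$ carries it to the next corner of the face, so its powers reach all corners.

In each situation, \eqref{eq:delete} lifts the moves of $\Gamma\setminus e$ to moves of $\Gamma$ that keep $e$ in the same situation, with the same labels. We obtain the following principle.
\begin{quote}
$(*)$ If edges $e_1$ of $\Gamma_1$ and $e_2$ of $\Gamma_2$ are in the same situation with the same labels and perimeters, and if $\Gamma_1\setminus e_1\sim\Gamma_2\setminus e_2$, then $\Gamma_1\sim\Gamma_2$.
\end{quote}
In situation (a), the two merged faces are given the same new label.

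\begin{proof}[Proof of Proposition \ref{prop:orbits}]
We use induction on $|H|$, the case $|H|=1$ being trivial.

\emph{Case 1: $F\ge2$.} Call two faces adjacent if an edge separates them. The resulting graph of faces is connected. Since $r\ge1$ in (a), some face $f$ has perimeter at least $2$. Fix the label of $f$ and the label of another face $f'$. We show that moves can make $f$ and $f'$ adjacent. Let $f,f_1,f_2,\dots,f'$ be a shortest path of length at least $2$, and choose $g\in f_1$ with $\iota g\in f_2$. Let $e$ separate $f$ from $f_1$. By (a) and $p_f\ge2$, a power of $\mu^+_e$ puts $g$ in $f$ without changing $f_2,\dots,f'$. This shortens the path.

We may thus assume that $f$ and $f'$ are adjacent in both $\Gamma_1$ and $\Gamma_2$. We conclude by induction and $(*)$.

\emph{Case 2: $F=1$ and $s\ge2$.} Delete a leg, and use induction and $(*)$.

\emph{Case 3: $F=1$ and $s=1$.} Let $\Gamma$ be either graph, let $d$ be its leg, and put $\Delta=\Gamma\setminus d$. By (b), the class of $\Gamma$ depends only on $\Delta$. Suppose that $g$ immediately follows $h$ in $\Delta$ and that $[g]\ne[h]$. To \emph{slide} $h$ along $g$ is to move the single half-edge $h$ to the position just after $\iota g$. Every slide is realised by moves of $\Gamma$. Indeed, place $d$ just after $\iota h$ and apply $\mu^+_{[h]}$. Then $h$ slides along $g$, while $\iota h$ only passes over $d$ and so keeps its position in $\Delta$.

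Suppose that $V\ge2$ and fix the label of a vertex $v$. Choose $g\in v$ in $\Delta$ with $\iota g\notin v$, and slide all other half-edges at $v$ along $g$. Place $d$ at another vertex. Now $[g]$ is in situation (c), and we conclude by induction and $(*)$.

Suppose that $V=1$. We use the classical reduction to the normal form of a surface. Call \emph{block} a run of four consecutive half-edges $a,b,\iota a,\iota b$ of $\Delta$. Assume that some disjoint blocks have been formed, and let $[a]$ be a loop outside them. Some loop $[b]$ has exactly one half-edge between $a$ and $\iota a$. Otherwise $a$ and the half-edges between $a$ and $\iota a$ would form a proper $\varphi$-stable subset. The loop $[b]$ lies in no block. The subgraph formed by $[a]$ and $[b]$ has one face with four corners. Sliding the half-edges lying in one corner, the last one first, carries them to the next corner as a consecutive run in the same order. After three such operations, $[a]$ and $[b]$ form a new block and the old blocks are intact. Eventually $\Delta$ is a succession of $E/2$ blocks, which is the same graph for $\Gamma_1$ and $\Gamma_2$.
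\end{proof}

\section{Gradings}

In this section we determine the gradings of $B=B_\Gamma$ and compute invariants of its graded stable categories. Throughout, $\Gamma$ is \emph{regular}: it is connected, and it is neither $\Theta_1$, nor $\Theta_4$, nor a single ordinary edge joining two vertices. In particular $B$ is indecomposable.

\subsection{Weights and maximal tori}

For $\delta:H\to\Q$ and $X\subset H$, put $\delta(X)=\sum_{h\in X}\delta(h)$. We call $\delta$ a \emph{weight} if $m_v\delta(v)$ does not depend on the vertex $v$, and we denote this number by $\zeta=\zeta(\delta)$. The weights form a vector space $W$ of dimension $|H|-V+1$. Those with positive values form a non-empty open cone. Define
\[\ell_f(\delta)=\delta(f)/p_f\quad\text{for each face $f$},\qquad \nu=\sum_v1/m_v .\]

\begin{lem}\label{lem:weights}
A function $x:H\to\Q$ is orthogonal to $W$ if and only if it has a constant value $x_v$ on each vertex $v$ and $\sum_vx_v/m_v=0$. The linear forms $\ell_f$ on $W$ are linearly independent, and $\sum_fp_f\ell_f=\nu\zeta$.
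\end{lem}

\begin{proof}
The first assertion and the formula follow from the definition of $W$. A linear relation between the $\ell_f$ gives a function orthogonal to $W$ and constant on faces. Being also constant on vertices, it is constant by connectedness. It is zero because $\nu>0$.
\end{proof}

An integral weight $\delta$ defines a grading of $\Lambda$ with $\deg\alpha_h=\delta(h)$ and $\deg\epsilon_h=0$. The element $z$ is homogeneous of degree $\zeta$, so $B$ is graded too. Let $\kappa:Q_0\to\Z$ be supported on the $s$ idempotents $e_{h_1}$. Adding $\kappa(i')-\kappa(i)$ to the degrees in $e_{i'}Be_i$ gives another grading, denoted by $(\delta,\kappa)$. Shifting the summands $Ue_i$ of a module $U$ identifies the graded module categories for $\delta$ and for $(\delta,\kappa)$.

The gradings $(\delta,\kappa)$ are pairwise distinct. Viewed as one-parameter subgroups, they generate a torus $\bT\subset\Aut(B)$ of dimension $|H|-V+1+s$. This torus contains the conjugations by the invertible elements of $\bigoplus_ike_i$.

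\begin{prop}\label{prop:torus}
The torus $\bT$ is maximal in $\Aut(B)$, and its cocharacters are the $(\delta,\kappa)$. The rank of $\Out^0(B)$ is $E-V+2$.
\end{prop}

\begin{proof}
Let $\bT_1\supset\bT$ be a torus. It preserves the invariants of the above conjugations, which form the product $\prod_ie_iBe_i$ of local algebras. Being connected, it fixes each $e_i$. Hence it preserves each $\bT$-eigenspace of each $e_{i'}Be_i$.

We claim that each $[b,1,a]$ is an eigenvector of $\bT_1$. Let $h=\underline a\in v$. If $n_v\ge2$, Lemma \ref{lem:weights} shows that the linear form $\delta(h')+\dots+\delta(\sigma^{j-1}h')$ equals $\delta(h)$ on $W$ only for $(h',j)=(h,1)$. So $[b,1,a]$ spans a $\bT$-eigenspace of $e_bBe_a$. The same holds if $n_v=1$ and $h\in H_\times$, since then $H=\{h\}$. Finally let $n_v=1$ and $h\in H_\circ$. The vertex $w$ of $\iota h$ has $n_w\ge2$ by regularity. The $\bT$-eigenspace of $\alpha_h$ in $e_hBe_h$ is spanned by $\alpha_h$ and, if $i=m_w/m_v$ is an integer, by $C_{\iota h}^i$. If it has dimension two, then $i<m_w$. In that case $k\alpha_h$ is the subspace killed by left multiplication by an element $[c,1,\iota h]$, already known to be an eigenvector. This proves the claim.

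Take a cocharacter of $\bT_1$, and let $\mathrm d(b,a)$ be the degree of $[b,1,a]$ in the associated grading. We show that for each $g\in H_\times$ there is an integer $\kappa_g$ with
\begin{equation}\label{eq:kappa}
\mathrm d(g_1,a)-\mathrm d(g_0,a)=\kappa_g=\mathrm d(c,g_0)-\mathrm d(c,g_1)
\end{equation}
for all ends $a$ of $\sigma^{-1}g$ and $c$ of $\sigma g$. By \eqref{eq:product}, the two outer terms agree whenever $[c,2,a]\ne0$ in $B$. This holds for all $a,c$ unless $\Gamma$ is $\Theta_1$, $\Theta_2$ or $\Theta_4$, and only $\Theta_2$ is regular. For $\Theta_2$, the cases $a=c$ give
\[2\,\mathrm d(g_0,g_0)=\mathrm d(g_0,g_1)+\mathrm d(g_1,g_0)=2\,\mathrm d(g_1,g_1),\]
which again implies \eqref{eq:kappa}.

After subtracting the grading $(0,\kappa)$ defined by the $\kappa_g$, the degree of $[b,1,a]$ is a function $\delta(\underline a)$. The relations $z_e=0$ for ordinary edges show that $\delta$ is a weight. So every cocharacter of $\bT_1$ has the form $(\delta,\kappa)$, and $\bT_1=\bT$.

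Since $B$ is basic and indecomposable, its group of inner automorphisms has rank $n-1$. Hence $\Out^0(B)$ has rank $|H|-V+1+s-(n-1)=E-V+2$.
\end{proof}

\subsection{The graded Cartan determinant}

For an integral weight $\delta$, let $C_\delta(q)$ be the matrix of the graded dimensions of the $e_{i'}Be_i$. The following formula is an analogue of the one of Bessenrodt and Holm for skew-gentle algebras \cite{BH}.

\begin{prop}\label{prop:det}
For every integral weight $\delta$,
\[\det C_\delta(q)\cdot\prod_v\big(1-q^{\zeta/m_v}\big)=(1-q^\zeta)^E\,(1-q^{2\zeta})^s\prod_f\big(1-(-1)^{p_f}q^{\delta(f)}\big).\]
\end{prop}

\begin{proof}
Each side is a fixed finite sum of terms $\pm q^{l(\delta)}$, with $l$ a linear form on $W$. A suitable positive weight separates these forms, so it suffices to treat positive weights. We then compute with power series in $q$.

Let $\Sigma$ be the $H\times H$ matrix of $h\mapsto q^{\delta(h)}\sigma h$. Let $K$ be the $H\times Q_0$ matrix whose $(h,i)$ entry is $1$ if $e_ie_{[h]}=e_i$, and $0$ otherwise. Then $KK^{\mathsf T}=1+\iota$. The second basis of $\Lambda$ shows that its graded Cartan matrix is $C_\Lambda=1+K^{\mathsf T}\Sigma(1-\Sigma)^{-1}K$. Therefore
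\[\det C_\Lambda=\det\big(1+(1+\iota)\Sigma(1-\Sigma)^{-1}\big)=\frac{\det(1+\iota\Sigma)}{\det(1-\Sigma)}=\frac{\prod_f(1-(-1)^{p_f}q^{\delta(f)})}{\prod_v(1-q^{\zeta/m_v})}.\]
By Lemma \ref{lem:basic}(1), $C_\delta=C_\Lambda(1-q^\zeta\Pi)$, where the permutation $\Pi$ of $Q_0$ exchanges the two idempotents of each leg. Finally $\det(1-q^\zeta\Pi)=(1-q^\zeta)^E(1-q^{2\zeta})^s$.
\end{proof}

\subsection{The slope}

Fix an integral weight $\delta$, and let $\langle w\rangle$ raise degrees by $w$. For finite dimensional graded $B$-modules $U,U'$, let $w_j(U,U')$ be the largest $w$ such that the graded extension group $\Ext^j_B(U,U'\langle w\rangle)$ is nonzero, or $-\infty$ if there is none. Put
\[\slope(\delta)=\sup_{U,U'}\ \limsup_{j\to\infty}\ \frac{w_j(U,U')}{j}.\]
This is an asymptotic version of the slope used in commutative algebra \cite{ACI}.

\begin{prop}\label{prop:slope}
We have $\ \max_f\ell_f(\delta)\ \le\ \slope(\delta)\ \le\ \max\big(\zeta/2,\ \max_f\ell_f(\delta)\big)$.
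\end{prop}

\begin{proof}
In the basis of words, the kernel of $\alpha_h:P_{[h]}\to P_{[\sigma h]}$ is seen to be $\alpha_{\varphi^{-1}h}\Lambda$. So each face $f$ gives an exact complex, infinite on both sides,
\[\mathcal P_f:\quad\cdots\longrightarrow P_{[\varphi^{-1}h]}\xrightarrow{\ \alpha_{\varphi^{-1}h}\ }P_{[h]}\xrightarrow{\ \alpha_h\ }P_{[\varphi h]}\longrightarrow\cdots\qquad(h\in f).\]
It yields a graded projective resolution of $\alpha_h\Lambda$ whose $j$-th term is generated in degree $j\ell_f(\delta)+O(1)$.

As a complex of vector spaces, $\mathcal P_fz$ is isomorphic to $\mathcal P_f$. Hence $\mathcal P_f\otimes_\Lambda B=\mathcal P_f/\mathcal P_fz$ is exact. Its differentials lie in the radical, so it gives a minimal graded projective resolution of $\alpha_hB$. This proves the lower bound.

Let $S=\Lambda/J=B/\mathrm{rad}\,B$, which is concentrated in degree $0$. Using composition series, it suffices to bound $w_j:=w_j(S,S)$ from above. Sorting words by their leftmost letters shows that $J$ is a direct sum of copies of the modules $\alpha_h\Lambda$. Hence the analogous number $w_j^\Lambda$ for $\Ext_\Lambda$ satisfies
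\[w_j^\Lambda\le j\max_f\ell_f(\delta)+O(1).\]
By Lemma \ref{lem:basic}(1), the left $\Lambda$-module $I$ is free, and $S\otimes_\Lambda I=z\Lambda/zJ\simeq S\langle\zeta\rangle$. This gives a triangle $S\langle\zeta\rangle[1]\to S\otimes^{\mathbf L}_\Lambda B\to S\to S\langle\zeta\rangle[2]$, and so exact sequences
\[\Ext_B^{j-2}(S\langle\zeta\rangle,S\langle w\rangle)\longrightarrow\Ext_B^j(S,S\langle w\rangle)\longrightarrow\Ext^j_\Lambda(S,S\langle w\rangle).\]
Thus $w_j\le\max(w_{j-2}+\zeta,\,w_j^\Lambda)$, and the upper bound follows by induction on $j$.
\end{proof}

\subsection{Transfer of gradings}

Let $\stgr(B,\delta)$ be the stable category of finite dimensional graded $B$-modules. The next statement is a version for tori of Rouquier's transfer of gradings \cite{Rouquier}.

\begin{prop}\label{prop:transfer}
Let $\Gamma$ and $\Gamma'$ be regular, and assume that $B=B_\Gamma$ and $B'=B_{\Gamma'}$ are stably equivalent of Morita type. There are a lattice $Y$ and surjective linear maps $Y\otimes\Q\to W$, $y\mapsto\delta_y$, and $Y\otimes\Q\to W'$, $y\mapsto\delta'_y$, such that for every $y\in Y$ the weights $\delta_y,\delta'_y$ are integral and
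\begin{enumerate}[label=(\arabic*)]
\item $\zeta(\delta_y)=\zeta'(\delta'_y)$;
\item $\slope(\delta_y)=\slope(\delta'_y)$;
\item $\det C_{\delta_y}(q)=\pm q^j\det C'_{\delta'_y}(q)$ for some $j\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a $B$-$B'$-bimodule without projective summands inducing the equivalence. Consider the linear algebraic group
\[G=\{(\alpha,\beta,u)\in\Aut(B)\times\Aut(B')\times\mathrm{GL}(M)\ :\ u(bxb')=\alpha(b)u(x)\beta(b')\text{ for all }b,x,b'\}.\]
Stably isomorphic bimodules without projective summands are isomorphic. So by \ref{R3}, the images of $G$ in $\Aut(B)$ and $\Aut(B')$ contain the identity components. A maximal torus $\mathbb S$ of $G$ therefore maps onto maximal tori of these two groups \cite[11.14]{Borel}. Maximal tori are conjugate, so after twisting $M$ by automorphisms we may assume that the images are $\bT$ and $\bT'$.

Let $Y$ be the cocharacter lattice of $\mathbb S$. By Proposition \ref{prop:torus}, each $y\in Y$ gives gradings $(\delta_y,\kappa_y)$ of $B$ and $(\delta_y',\kappa_y')$ of $B'$. It also gives a compatible grading of $M$. The maps $y\mapsto\delta_y$ and $y\mapsto\delta'_y$ are linear, and surjective over $\Q$.

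The functors $-\otimes_BM$ and $\Hom_{B'}(M,-)$ form an adjoint pair on graded modules. They are exact, preserve projective modules and commute with the shifts $\langle w\rangle$. The cones of the unit and of the counit are projective as ungraded modules, hence also as graded modules. We obtain a triangle equivalence
\[\stgr(B,\delta_y)\simeq\stgr(B',\delta'_y)\]
commuting with the shifts.

The form $\lambda$ is homogeneous, so $\Hom_k(B,k)\simeq B\langle-\zeta\rangle$ as graded bimodules. By Auslander--Reiten duality, the Serre functor of $\stgr(B,\delta_y)$ is $\Omega\langle-\zeta\rangle$, and similarly for $B'$. An equivalence commutes with Serre functors, and a nonzero object is not isomorphic to a nontrivial shift of itself. This gives (1). Part (2) holds because $\Ext^j$ is a stable morphism space for $j\ge1$. Finally, the Grothendieck group of $\stgr(B,\delta_y)$ is a $\Z[q^{\pm1}]$-module presented by the graded Cartan matrix. Comparing zeroth Fitting ideals gives (3).
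\end{proof}

\section{The classification}

In this section we state the two classification theorems, extract numerical consequences from Section 3, and then prove the theorems.

\begin{thm}\label{thm:classification}
Let $\Gamma$ and $\Gamma'$ be connected skew Brauer graphs different from $\Theta_1$, each with at least one leg. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Up to isomorphism, $\Gamma'$ is obtained from $\Gamma$ by a sequence of generalized Kauer moves.
\item $B_\Gamma$ and $B_{\Gamma'}$ are derived equivalent.
\item $B_\Gamma$ and $B_{\Gamma'}$ are stably equivalent of Morita type.
\item $s=s'$, and the multisets of multiplicities and of perimeters of $\Gamma$ and $\Gamma'$ coincide.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ordinary}
Let $\Gamma\neq\Theta_1$ be a connected skew Brauer graph with at least one leg. Then $B_\Gamma$ is stably equivalent of Morita type to the algebra of a connected ordinary Brauer graph if and only if $\Gamma$ is $\Theta_2$, $\Theta_3$ or $\Theta_4$. The same holds for derived equivalence.
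\end{thm}

\subsection{Numerical invariants}

\begin{prop}\label{prop:invariants}
In the setting of Proposition \ref{prop:transfer}, view $\zeta$, the $\ell_f$ and the $\ell'_{f'}$ as linear forms on $Y\otimes\Q$, and put $\gamma=\nu'/\nu$.
\begin{enumerate}[label=(\arabic*)]
\item We have $E-V=E'-V'$, and the Cartan matrices of $B$ and $B'$ have the same corank.
\item There is a bijection $f\mapsto f'$ between the faces such that $\ell_f=\ell'_{f'}$ and $p'_{f'}=\gamma p_f$.
\item We have $n=n'$. If $y\in Y$ and $\delta_y$ is positive, then $\det C_{\delta_y}(q)=\det C'_{\delta'_y}(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first equality follows from \ref{R3} and Proposition \ref{prop:torus}. The corank of the Cartan matrix is the rank of the Grothendieck group of the stable category.

(2) By Propositions \ref{prop:slope} and \ref{prop:transfer},
\[\max\big(\zeta/2,\ \max_f\ell_f\big)=\max\big(\zeta/2,\ \max_{f'}\ell'_{f'}\big)\]
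as functions on $Y\otimes\Q$. Hence the polytope with generators $\zeta/2$ and the $\ell_f$ is also the convex hull of $\zeta/2$ and the $\ell'_{f'}$. By Lemma \ref{lem:weights}, its linear span has dimension $F$, so $F=F'$.

If $F=1$, the polytope is a possibly degenerate segment with endpoints $\zeta/2$ and $\ell_f$, so it determines $\ell_f$. Let $F\ge2$. All coordinates of $\zeta$ in the basis $(\ell_f)$ are strictly positive. So no $\ell_f$ is a convex combination of $\zeta/2$ and of the other $\ell_g$. The $\ell_f$ are thus exactly the vertices of the polytope different from $\zeta/2$. In both cases we get a bijection with $\ell_f=\ell'_{f'}$. Comparing coordinates in
\[\sum_f\frac{p_f}{\nu}\,\ell_f=\zeta=\sum_f\frac{p'_{f'}}{\nu'}\,\ell_f\]
gives $p'_{f'}=\gamma p_f$.

(3) Let $\delta_y$ be positive. Then $\zeta>0$, and $\delta'_y(f')=\gamma\delta_y(f)>0$ by (2). By Proposition \ref{prop:det}, both determinants are polynomials with constant term $1$. They are therefore equal, by Proposition \ref{prop:transfer}(3). The first has degree
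\[(E+2s)\zeta+\sum_f\delta_y(f)-\nu\zeta=n\zeta,\]
and the second has degree $n'\zeta$. Hence $n=n'$.
\end{proof}

We shall also use that a product $\prod_i(1-q^{a_i})$ with all $a_i>0$ determines the multiset of the $a_i$. Indeed, the smallest exponent is that of the lowest non-constant term, and one can cancel the corresponding factor.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:ordinary}]
By Example \ref{ex:small} and \ref{R2}, it suffices to prove the following. If $\Gamma\ne\Theta_4$ and $B_\Gamma$ is stably equivalent of Morita type to $B_{\Gamma'}$, with $\Gamma'$ connected and $s'=0$, then $\Gamma$ is $\Theta_2$ or $\Theta_3$.

Since $n\ge2$, the graph $\Gamma'$ has at least two edges by \ref{R4}. So both graphs are regular. Proposition \ref{prop:invariants}(1) and Lemma \ref{lem:basic}(4) force $s=1$ and $\Gamma'$ to be bipartite. Thus all perimeters of $\Gamma'$ are even. Moreover $E=n-2$ and $E'=n$, so that
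\[|H|=2n-3,\qquad |H'|=2n,\qquad \gamma=\frac{2n}{2n-3}.\]
Here $H'$ denotes the set of half-edges of $\Gamma'$. Let $\delta=\delta_y$ be positive. We compare the two determinants using Proposition \ref{prop:det} and $1+q^a=(1-q^{2a})/(1-q^a)$. This gives an equality of multisets
\begin{multline}\label{eq:multiset}
\{2\zeta\}\cup\{\zeta/m'_{v'}\}_{v'}\cup\{\delta(f)\}_{p_f\text{ even}}\cup\{2\delta(f)\}_{p_f\text{ odd}}\\
=\{\zeta,\zeta\}\cup\{\zeta/m_v\}_v\cup\{\gamma\delta(f)\}_f\cup\{\delta(f)\}_{p_f\text{ odd}}.
\end{multline}
As $|H|$ is odd, some face $f$ has odd perimeter. If $F\ge2$, Lemma \ref{lem:weights} shows that the linear form $\delta(f)$ differs from every linear form on the left. Then \eqref{eq:multiset} fails for a generic positive $\delta$. Hence $F=1$ and $\delta(f)=\nu\zeta$, and \eqref{eq:multiset} becomes
\[\{2,\,2\nu\}\cup\{1/m'_{v'}\}_{v'}=\{1,\,1,\,\nu,\,\gamma\nu\}\cup\{1/m_v\}_v .\]
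So $\nu=2$ or $\gamma\nu=2$.

If $\nu=2$, the element $2\nu=4$ must be $\gamma\nu$. Then $\gamma=2$, $n=3$ and $E=1$. As $V\le2$ and $\nu=2$, there are two vertices of multiplicity one, and $\Gamma=\Theta_3$.

If $\gamma\nu=2$, then $\nu=2-3/n$. After cancelling $2$, the element $2\nu$ must be $1$ or some $1/m_v$. This forces $n=2$ and $\nu=1/2$, so $\Gamma=\Theta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from Theorem \ref{thm:mutation} and \ref{R2}. The implication $(4)\Rightarrow(1)$ is Proposition \ref{prop:orbits}. Assume (3).

Suppose first that one of the graphs is $\Theta_4$. By Theorem \ref{thm:ordinary}, the other is $\Theta_2$, $\Theta_3$ or $\Theta_4$. These have $2$, $3$ and $4$ simple modules, so it is $\Theta_4$ by \ref{R4}.

Otherwise both graphs are regular. Proposition \ref{prop:invariants}(1) and Lemma \ref{lem:basic}(4) give $s=s'$. Since $n=n'$, we get $E=E'$, so the two graphs have the same number of half-edges. Summing $p'_{f'}=\gamma p_f$ over the faces gives $\gamma=1$, and the perimeters coincide.

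Now choose $y$ with $\delta_y$ positive. Then $\delta_y(f)=\delta'_y(f')$ for all $f$, so the right-hand sides in Proposition \ref{prop:det} are the same nonzero polynomial for $\Gamma$ and for $\Gamma'$. The determinants are also equal. Therefore
\[\prod_v\big(1-q^{\zeta/m_v}\big)=\prod_{v'}\big(1-q^{\zeta/m'_{v'}}\big),\]
and the multiplicities coincide.
\end{proof}

\begin{ex}
The running example of \cite[Section 3]{Soto2} has two legs, one face of perimeter $8$, and multiplicities $1,1,2,3$. In every characteristic, including $2$ and $3$, the connected skew Brauer graph algebras derived equivalent to its algebra are exactly those of the planar trees with three ordinary edges and these multiplicities, to which two legs are attached anywhere.
\end{ex}

\begin{ex}\label{ex:sharp}
The implication $(2)\Rightarrow(1)$ fails without legs. Take $H=\Z/8\Z$, $\sigma(h)=h+1$ and $m=1$, with the two pairings
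\[\iota_1(h)=h+4,\qquad \iota_2=(0\ 2)(1\ 3)(4\ 6)(5\ 7).\]
Both graphs have one vertex, four edges and one face, and neither is bipartite. Their algebras are derived equivalent by \cite{OZ}, which states that non-local Brauer graph algebras are classified by the numbers of vertices, edges and faces, the multiplicities, the perimeters and bipartiteness. In the first graph the pairing commutes with $\sigma$. It is then an automorphism preserving every set of edges, so it remains an automorphism after any generalized Kauer move. The pairing $\iota_2$ does not commute with $\sigma$, so the graphs lie in different orbits. We claim no novelty for this phenomenon; on Kauer moves for ordinary graphs, see \cite{Antipov,Zvonareva}.
\end{ex}

\end{document}
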